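\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\va}{\mathrm{a}}
\newcommand{\vb}{\mathrm{b}}
\newcommand{\vv}{\mathrm{v}}
\DeclareMathOperator{\hol}{hol}
\newcommand{\mat}[4]{\begin{bmatrix}#1&#2\\#3&#4\end{bmatrix}}

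\title[Invariant measures of infinite interval exchange maps]
{A short proof of Hooper's characterization of invariant measures for
infinite interval exchange maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Thurston's construction turns an infinite graph and a positive eigenfunction of
its adjacency operator into a translation surface. Hooper proved that, in
renormalizable directions, the locally finite ergodic invariant measures of the
straight-line flow correspond to the extremal positive eigenfunctions. We give a
short, self-contained proof of this theorem and of the orbit equivalence theorem
used to state it. The proof also covers graphs with vertices of valence one, for
which Hooper conjectured the result. The main step is an approximate division by
the adjacency operator, which comes from an identity between Chebyshev
polynomials.
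\end{abstract}

\maketitle

\section{Introduction}

An \emph{infinite interval exchange map} rearranges countably many intervals by
translations. Such maps occur as return maps of straight-line flows on infinite
translation surfaces. They often have no finite invariant measure, so one asks
for the ergodic invariant measures which are \emph{locally finite}, meaning
finite on each of the exchanged intervals.

Hooper \cite{Hoo15} answered this question for surfaces built from an infinite
graph without vertices of valence one. Each positive eigenfunction of the
adjacency operator $\A$ gives a surface, and the flows on these surfaces in
suitably matched directions are orbit equivalent. Lebesgue measure can therefore
be carried from any one of them to any other. The ergodic measures are exactly
those which come in this way from extremal eigenfunctions.

This article gives a simpler proof, which needs no hypothesis on vertices of
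valence one. Like Hooper, we identify measures with a cone of functions on the
graph, called \emph{survivors}. Hooper shows that $\A^2$ is a bijection of this
cone. We show only that a survivor can be divided by $\A$ up to a factor of $8$,
which is much easier and still determines the extremal rays. We also reverse the
order of the argument and describe the cone before studying the flow. The
description shows that no nonzero survivor is integer-valued. This one fact rules
out saddle connections in the direction of the flow, atoms, and wandering
intervals, so no recurrence estimate is needed.

\section{Organization and overview}

Section \ref{sect:background} constructs the surfaces, \S\ref{sect:main} states
the two main theorems, and \S\ref{sect:hist} discusses earlier work and the ideas
taken from it. Section \ref{sect:proofs} deduces both theorems from three
auxiliary results. These are proved in \S\ref{sect:directions},
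\S\ref{sect:survivors} and \S\ref{sect:geometry}, and each of these sections
relies only on the proofs that precede it.

We use no result of \cite{Hoo15}. Beyond basic measure theory and topology, the
only theorem we quote is Choquet's, which is stated in \S\ref{ss:extremal}.

\section{Background on translation surfaces}
\label{sect:background}

\subsection{Thurston's construction}

Let $\cG$ be an infinite connected bipartite graph of bounded valence, with
vertex set $\cV=\cA\sqcup\cB$. Multiple edges are allowed. We assume that $\cG$
is a \emph{ribbon graph}: the edges at each vertex are cyclically ordered. The
\emph{adjacency operator} on $\R^\cV$ is
\[
(\A u)(\vv)=\sum_{\vv'\sim\vv}u(\vv'),
\]
with one summand for each edge at $\vv$. By connectedness, a nonzero function
$\w\ge0$ with $\A\w=\lambda\w$ is positive. Its eigenvalue satisfies
$\lambda\ge2$, because for every $n$ the graph contains a path with $n$ vertices,
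whose largest eigenvalue is $2\cos\frac{\pi}{n+1}$.

\begin{definition}[The surface]
Let $\w$ be a positive eigenfunction. For an edge $e$ joining $\va\in\cA$ to
$\vb\in\cB$, let $R_e=[0,\w(\vb)]\times[0,\w(\va)]$. Glue the right side of $R_e$
to the left side of the rectangle of the next edge at $\va$. Glue its top to the
bottom of the rectangle of the next edge at $\vb$. The quotient space is
$S(\cG,\w)$.
\end{definition}

Write $\Sigma$ for the set of corners of rectangles in $S=S(\cG,\w)$. A
\emph{side} always means a side of a rectangle. We orient horizontal sides to the
right and vertical sides \emph{downward}. A \emph{saddle connection} $\sigma$ is
an oriented straight segment which crosses finitely many rectangles and meets
$\Sigma$ exactly at its ends. Its displacement vector is $\hol(\sigma)\in\R^2$.

\subsection{Affine automorphisms}

The rectangles of the edges at a vertex $\vv$ form a cylinder, horizontal if
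$\vv\in\cA$ and vertical if $\vv\in\cB$. Its width is $\w(\vv)$ and its
circumference is $\lambda\w(\vv)$. Let $G$ be the free group on $h$ and $v$, and
define a representation $g\mapsto\rho^g$ of $G$ in $\mathrm{SL}(2,\Z[t])$ by
\[
\rho^h=H=\mat1t01,\qquad \rho^v=\mat10t1 .
\]
For a matrix $N$ over $\Z[t]$, we write $N(\lambda)$ for its value at
$t=\lambda$. The shear $\rho^h(\lambda)$ performs one Dehn twist in each
horizontal cylinder and fixes the boundary. The shear $\rho^v(\lambda)$ does the
same in each vertical cylinder. So $G$ acts on $S$ by affine homeomorphisms
$\Phi^g$ with derivatives $\rho^g(\lambda)$. These fix $\Sigma$ and permute the
saddle connections.

\subsection{The straight-line flow and its transverse measures}
\label{ss:flow}

Let $\cF_\theta$ be the foliation of $S$ by trajectories in the direction of a
unit vector $\theta$. We describe the case in which both entries of $\theta$ are
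positive; the other open quadrants are obtained by reflection.

The \emph{entrance} of a rectangle is its left side followed by its bottom. The
\emph{exit} is its top followed by its right side. Both run from the upper left
corner to the lower right corner. The \emph{chords} of the rectangle, its maximal
segments parallel to $\theta$, match the entrance with the exit and preserve
order.

A point of a side is \emph{singular} if it lies in $\Sigma$, or if its forward or
backward trajectory reaches $\Sigma$ after finitely many chords. In the disjoint
union of the sides, replace each singular point $p$ by two points $p^-<p^+$,
keeping only $p^+$ at the start of a side and only $p^-$ at its end. Call the
result $\hat X$. Each split side is compact in its order topology, and following
chords defines a homeomorphism $T$ of $\hat X$. The orbits of $T$ are the leaves
of the \emph{split leaf space} $\hat\cF_\theta$.

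A \emph{locally finite $\hat\cF_\theta$-transverse measure} is a $T$-invariant
Borel measure on $\hat X$ which is finite on every side; compare
\cite[Appendix A]{Hoo15}. We say \emph{transverse measure} for short. Atoms are
allowed. A nonzero transverse measure is \emph{ergodic} if every invariant Borel
set is null or conull. The \emph{Lebesgue transverse measure} gives mass
$|u\wedge\theta|$ to a segment with displacement $u$, where
$(a,b)\wedge(c,d)=ad-bc$.

\section{Main results}
\label{sect:main}

\subsection{Renormalizable directions}

Let $\lambda\ge2$. The \emph{limit set} of the group $\rho^G(\lambda)$ is the set
of accumulation points of any one of its orbits in the projective line. A
direction is \emph{$\lambda$-renormalizable} if it lies in the limit set and is
not an eigendirection of $\rho^g(\lambda)$ for any $g$ conjugate to $h$, $v$ or
$v^{-1}h$.

A \emph{$\lambda$-shrinking sequence} of $\theta$ is a sequence
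$g_0,g_1,\ldots$ in $G$, starting at the identity, such that
$g_{i+1}g_i^{-1}\in\{h^{\pm1},v^{\pm1}\}$ and the lengths
$\|\rho^{g_i}(\lambda)\theta\|$ strictly decrease.

\begin{lemma}[Matching directions]
\label{lem:match}
A $\lambda_1$-renormalizable unit vector $\theta_1$ has exactly one
$\lambda_1$-shrinking sequence. For each $\lambda_2\ge2$, this sequence is the
$\lambda_2$-shrinking sequence of a unit vector $\theta_2$, which is unique up to
sign.
\end{lemma}

We say that $\theta_2$ \emph{matches} $\theta_1$. By uniqueness, it is the
direction written $\theta(\langle g_n\rangle,\lambda_2)$ in \cite{Hoo15}.

\subsection{Orbit equivalence}

\begin{theorem}[Orbit equivalence]
\label{thm:orbit}
Let $\w_1$ and $\w_2$ be positive eigenfunctions on $\cG$ with eigenvalues
$\lambda_1$ and $\lambda_2$. Let $\theta_1$ be $\lambda_1$-renormalizable, and
let $\theta_2$ match it. There is a homeomorphism
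$\phi:S(\cG,\w_1)\to S(\cG,\w_2)$ which carries $\cF_{\theta_1}$ to
$\cF_{\theta_2}$, and carries each rectangle and each of its four sides to the
corresponding rectangle and side. These properties determine $\phi$ on the union
of the sides.
\end{theorem}

\subsection{Ergodic measure characterization}

A nonzero element $f$ of a convex cone is \emph{extremal} if, whenever $f=f'+f''$
in the cone, $f'$ is a multiple of $f$. A positive eigenfunction is called
extremal if it is extremal among the non-negative eigenfunctions with the same
eigenvalue.

\begin{theorem}[Ergodic measure characterization]
\label{thm:ergodic}
Let $\cG$, $\w_1$ and $\theta_1$ be as in Theorem \ref{thm:orbit}. A locally
finite $\hat\cF_{\theta_1}$-transverse measure on $S(\cG,\w_1)$ is ergodic if and
only if, for some extremal positive eigenfunction $\w_2$, it is the pullback
under $\phi$ of the Lebesgue transverse measure on $S(\cG,\w_2)$ in the matching
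direction $\theta_2$.
\end{theorem}

\begin{remark}[Valence one]
Theorem \ref{thm:orbit} is due to Hooper \cite[\S4.2]{Hoo15}. So is Theorem
\ref{thm:ergodic} when $\cG$ has no vertex of valence one. The general case is
conjectured in \cite[\S4.4]{Hoo15}.
\end{remark}

\section{Historical remarks}
\label{sect:hist}

For finite graphs the construction goes back to Thurston \cite{Thu88} and Veech
\cite{Vee89}. Aaronson, Nakada, Sarig and Solomyak \cite{ANSS02} classified the
locally finite ergodic measures of a family of skew products over rotations.
Hooper, Hubert and Weiss \cite{HHW13} used this to treat the infinite staircase,
whose graph is $\Z$. The infinite construction is presented in the book
\cite{DHV24}, and ergodicity for other classes of infinite interval exchange maps
is studied in the recent papers \cite{BL26,FS26}. The only earlier proof of
Hooper's theorem that we know is the original one, which occupies \S\S6--13 and
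Appendices A--C of \cite{Hoo15}.

We take a good deal from that proof. The following ideas are Hooper's: the action
of $G$ on functions on the graph, survivors, crossing numbers, the sign criterion
on saddle connections, and the use of core curves in Proposition
\ref{prop:positive}. So are the construction of $\phi$ by integrating a measure,
and the plan of dividing by $\A$, passing to a limit by compactness, and using
$\A^2\ge\mathbf I$ to find the extremal rays.

The new ingredients are renormalization by non-negative Chebyshev matrices,
approximate division (Lemma \ref{lem:division}), and the use of integer-valued
survivors. They make unnecessary the analysis of spokes, the conservativity
estimates, the tracking of quadrants, the comparison with subgraphs and covers,
and the case analysis for the decay and adjacency sign properties in
\cite[\S\S8--13]{Hoo15}. Choquet's theorem takes the place of the Martin boundary
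and the ergodic decomposition, and Farkas' theorem is not needed.

Some of our tools are classical. The expansion in \S\ref{ss:digits} regroups a
continued fraction of the kind studied by Rosen \cite{Ros54}. Proving that an
extremal element is an eigenvector by dominating its image is the method of
Choquet and Deny \cite{CD60}; see \cite{KT85} for a version for the heat
equation. For finite matrices, the positivity in Corollary \ref{cor:cheb} is
known from work of de la Harpe and Wenzl \cite{HW87}. Identity \eqref{eq:CG} is a
form of the Clebsch--Gordan rule.

\section{Proofs of main results}
\label{sect:proofs}

The argument has four parts.
\begin{itemize}
\item In \S\ref{ss:digits}, a direction is encoded by a sequence of polynomial
matrices.
\item In \S\ref{ss:survivors}, we substitute $\A$ for the variable in these
matrices. This defines the cone of survivors, and we state what its extremal rays
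are.
\item In \S\ref{ss:reinterpret}, transverse measures are identified with
survivors.
\item In \S\ref{ss:deduction}, we deduce the main theorems.
\end{itemize}

\subsection{The digits of a direction}
\label{ss:digits}

Define the Chebyshev polynomials by $U_{-1}=0$, $U_0=1$ and
$U_{k+1}=tU_k-U_{k-1}$. For $k\ge0$, put
\[
M_k=\mat{U_{k+1}}{U_k}{U_k}{U_{k-1}},\qquad
J=\mat0110,\qquad Q=\mat t{-1}10=H\mat0{-1}10 .
\]
Then $M_0=HJ$ and $M_k=Q^kM_0$. Let $\cD$ be the group of the eight signed
permutation matrices. Conjugation by $\cD$ permutes the four matrices
$\rho^{h^{\pm1}}$, $\rho^{v^{\pm1}}$. So $\Gamma=\cD\rho^G$ is a group, and it
contains every $M_k$.

\begin{definition}[Digits]
A \emph{digit} is a matrix $H^rM_k$ with $r,k\ge0$, or a matrix $H^rM_kJ$ with
$r\ge0$ and $k\ge1$. For a sequence of digits $L_1,L_2,\ldots$ we write
$P_n=L_1\cdots L_n\in\Gamma$, with $P_0$ the identity.
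\end{definition}

Inequalities between vectors, functions or matrices are meant entrywise.

\begin{proposition}[Expansions]
\label{prop:digits}
Let $\lambda\ge2$.
\begin{enumerate}
\item For each sequence of digits there is exactly one unit vector
$\theta(\lambda)$ such that $(\xi_n,\eta_n)=P_n(\lambda)^{-1}\theta(\lambda)$ is
non-negative for all $n$. The numbers $\xi_n,\eta_n$ are positive, tend to zero,
and satisfy $\xi_n>\eta_n\ge\xi_{n+1}$.
\item The vector $\theta(\lambda)$ has exactly one $\lambda$-shrinking sequence.
This sequence depends on the digits but not on $\lambda$, and it is the
$\lambda$-shrinking sequence of no unit vector other than $\pm\theta(\lambda)$.
\item Every $\lambda$-renormalizable unit vector equals $D\theta(\lambda)$ for
some $D\in\cD$ and some sequence of digits.
\end{enumerate}
\end{proposition}

This is proved in \S\ref{sect:directions}. An element $D\in\cD$ changes shrinking
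sequences by a permutation of the generators which is independent of $\lambda$,
so Lemma \ref{lem:match} follows. Moreover, $D$ carries $S(\cG,\w)$ to
$S(\cG',\w)$, where $\cG'$ does not depend on $\w$ and differs from $\cG$ only by
reversing cyclic orders or exchanging $\cA$ and $\cB$. It is therefore enough to
prove the main theorems when $\theta_1=\theta(\lambda_1)$ and
$\theta_2=\theta(\lambda_2)$ for one sequence of digits. We fix that sequence,
and write $S=S(\cG,\w_1)$ and $\theta=\theta(\lambda_1)$.

\subsection{Survivors}
\label{ss:survivors}

A \emph{pair} is an element $f=(x,y)$ of $\R^\cV\times\R^\cV$. We write
$|f|(\vv)=|x(\vv)|+|y(\vv)|$ and $\A f=(\A x,\A y)$. A matrix $N$ over $\Z[t]$
acts on pairs as $N(\A)$, and this action commutes with $\A$.

\begin{definition}[Survivors]
For a pair $f$, put $f^{(n)}=P_n^{-1}(\A)f$. We call $f$ a \emph{survivor} if
$f^{(n)}\ge0$ for all $n\ge0$.
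\end{definition}

A pair is \emph{even} if $x$ is supported on $\cA$ and $y$ on $\cB$, and
\emph{odd} if $x$ is supported on $\cB$ and $y$ on $\cA$. Every pair is the sum
of an even part and an odd part, and it is non-negative exactly when both parts
are. The operator $\A$ exchanges the two parities. Each element of $\Gamma$
either preserves or exchanges them, as one sees on $H$ and $\cD$. Hence both
parts of a survivor are survivors.

Let $\w$ be a positive eigenfunction with eigenvalue $\lambda$, and use the
notation of Proposition \ref{prop:digits}(1). The pair
$\theta(\lambda)\w=(\xi_0\w,\eta_0\w)$ is a survivor, since
\begin{equation}
\label{eq:elementary}
(\theta(\lambda)\w)^{(n)}=(\xi_n\w,\eta_n\w).
\end{equation}
We call its even and odd parts \emph{elementary survivors with eigenvalue
$\lambda$}, and denote the even part by $f_\w$.

\begin{theorem}[The cone of survivors]
\label{thm:cone}
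\leavevmode
\begin{enumerate}
\item The extremal even survivors are exactly the pairs $f_\w$ with $\w$ an
extremal positive eigenfunction.
\item Let $f$ be a nonzero survivor and $\vv$ a vertex. The numbers
$|f^{(n)}|(\vv)$ are positive and tend to zero. In particular, no nonzero
survivor is integer-valued.
\end{enumerate}
\end{theorem}

This is proved in \S\ref{sect:survivors}.

\subsection{Reinterpretation of invariant measures}
\label{ss:reinterpret}

\begin{theorem}[Survivors and measures]
\label{thm:measures}
For each transverse measure $\mu$ on $S$ in direction $\theta$, there is an even
survivor $(x,y)$ with the following property. If $e$ joins $\va\in\cA$ to
$\vb\in\cB$, then both vertical sides of $R_e$ have mass $x(\va)$ and both
horizontal sides have mass $y(\vb)$. The map $\mu\mapsto(x,y)$ is a linear
bijection from the cone of transverse measures to the cone of even survivors.
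Every nonzero transverse measure is non-atomic and gives positive mass to each
nondegenerate interval in a side.
\end{theorem}

This is proved in \S\ref{sect:geometry}.

\subsection{The orbit equivalence and the ergodic measures}
\label{ss:deduction}

\begin{proof}[Proof of Theorem \ref{thm:orbit}]
Let $\mu$ be the transverse measure on $S$ corresponding to $f_{\w_2}$, and let
$\mu_2$ be the Lebesgue transverse measure on $S(\cG,\w_2)$ in direction
$\theta_2$. Corresponding sides have equal mass. Both measures are non-atomic and
have full support. So each side of $S$ has a unique increasing homeomorphism
$\phi$ onto the corresponding side which carries $\mu$ to $\mu_2$.

On either surface, a point of the entrance of a rectangle and a point of its exit
are the ends of a chord exactly when the arcs joining them to the upper left
corner have equal mass. Thus $\phi$ sends the ends of each chord to the ends of a
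chord. Extend it affinely along chords. This gives a continuous bijection, hence
a homeomorphism, between corresponding rectangles. These homeomorphisms respect
the gluings and together form the required map.

Any other map with the stated properties pulls $\mu_2$ back to a transverse
measure giving each side the same mass as $\mu$ does. By Theorem
\ref{thm:measures} that measure is $\mu$, so the map agrees with $\phi$ on the
sides.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ergodic}]
A transverse measure $\mu$ is ergodic exactly when it is extremal. Indeed,
restricting $\mu$ to an invariant set and its complement decomposes it.
Conversely, if $\mu=\mu'+\mu''$, then $d\mu'/d\mu$ is $T$-invariant, and so is
constant when $\mu$ is ergodic. By Theorems \ref{thm:measures} and
\ref{thm:cone}(1), the ergodic measures are therefore those corresponding to
$f_{\w_2}$ with $\w_2$ extremal. The previous proof identifies these measures
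with the pullbacks in the statement.
\end{proof}

\section{Renormalizable directions}
\label{sect:directions}

In this section we prove Proposition \ref{prop:digits}. Matrices act on $\R^2$
through their values at $\lambda$. Write $\lambda=\omega+\omega^{-1}$ with
$\omega\ge1$. Then
\[
U_k(\lambda)=\omega^k+\omega^{k-2}+\dots+\omega^{-k},\qquad
U_{k+1}(\lambda)=\omega U_k(\lambda)+\omega^{-k-1}.
\]
So $U_k(\lambda)$ strictly increases with $k$, and for $k\ge0$ the ratio
$U_{k+1}(\lambda)/U_k(\lambda)$ decreases from $\lambda$ to the limit $\omega$.

\begin{proof}[Proof of (1)]
Digits are non-negative matrices. So the images of the closed positive quadrant
under the $P_n$ are nested, and they contain a common unit vector
$\theta(\lambda)$. In each digit the first row strictly exceeds the second, and
the first column is at least $(2,1)$. Hence $\xi_n>\eta_n\ge\xi_{n+1}$ and
$\xi_n\ge2\xi_{n+1}$. It follows that these numbers are positive and tend to
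zero. Since $\det P_n=\pm1$, every vector $u$ satisfies
$|\theta(\lambda)\wedge u|=|(\xi_n,\eta_n)\wedge P_n^{-1}u|$. Thus
\begin{equation}
\label{eq:bounded}
\text{if $P_n^{-1}u$ is bounded in $n$, then $u$ is parallel to
$\theta(\lambda)$.}
\end{equation}
The estimates above apply to any vector in all the nested cones, so this gives
uniqueness.
\end{proof}

\begin{proof}[Proof of (2)]
Since $M_k=Q^kM_0$ and $M_0J=H$, we can refine the product $L_1L_2\cdots$ to a
product $N_1N_2\cdots$ with every $N_i\in\{H,Q,M_0\}$. These three matrices send
$(\xi,\eta)$ to
\[
(\xi+\lambda\eta,\eta),\qquad(\lambda\xi-\eta,\xi),\qquad(\lambda\xi+\eta,\xi).
\]
Each maps the sector $\xi>\eta>0$ into itself and strictly lengthens its vectors.
As every $(\xi_n,\eta_n)$ lies in this sector, the lengths of the vectors
$(N_1\cdots N_i)^{-1}\theta(\lambda)$ strictly decrease. Each $N_i$ lies in
$H\cD$. Moving elements of $\cD$ to the left, we obtain polynomial identities
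\[
(N_1\cdots N_i)^{-1}=D_i\rho^{g_i},\qquad D_i\in\cD,\quad
g_{i+1}g_i^{-1}\in\{h^{\pm1},v^{\pm1}\},
\]
with $g_0$ the identity. So $\langle g_i\rangle$ is a $\lambda$-shrinking
sequence of $\theta(\lambda)$ for every $\lambda\ge2$.

There is no other, because at most one generator shortens a given vector
$(\xi,\eta)$. Indeed, $h^{\mp1}$ can do so only if $|\xi|>|\eta|$ and
$\pm\xi\eta>0$, and $v^{\mp1}$ only if $|\xi|<|\eta|$ and $\pm\xi\eta>0$.
Finally, any vector with this shrinking sequence is parallel to $\theta(\lambda)$
by \eqref{eq:bounded}.
\end{proof}

\begin{proof}[Proof of (3)]
The eigendirections of $\rho^{v^{-1}h}$ have slopes $-\omega^{\pm1}$, and $H$
sends them to slopes $\omega^{\mp1}$. So the directions excluded in the
definition of renormalizability form the $G$-orbit of a $\cD$-invariant set: the
two axes and the lines with slopes $\pm\omega$ and $\pm\omega^{-1}$. Since $\cD$
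normalizes $\rho^G$, it also preserves the limit set. Hence $\Gamma$ preserves
the set of renormalizable directions.

Nonzero powers of $\rho^h$ send $\{|\eta|\ge\omega|\xi|\}$ into
$\{|\xi|\ge\omega|\eta|\}$, and nonzero powers of $\rho^v$ send the second set
into the first. The union of these closed sets therefore contains the orbit of
the horizontal direction, and so contains the limit set. Thus a renormalizable
vector $u=(\xi,\eta)$ in the sector $\xi\ge\eta\ge0$ satisfies
$\xi>\omega\eta>0$. By the behavior of the ratios $U_{k+1}/U_k$, it lies between
the two columns of some $M_k$. So $u=M_ku'$ or $u=M_kJu'$, where $u'$ is again a
renormalizable vector in that sector.

Move the given vector into the sector by an element of $\cD$, and repeat this
step indefinitely. The factor $M_0J=H$ cannot occur infinitely many times in a
row, since removing it replaces $(\xi,\eta)$ by $(\xi-\lambda\eta,\eta)$.
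Grouping each run of $H$ with the next factor gives a sequence of digits with
$P_n^{-1}u\ge0$ for all $n$. Now apply (1).
\end{proof}

\section{Survivors and the adjacency operator}
\label{sect:survivors}

In this section we prove Theorem \ref{thm:cone}. The surface is used only to show
that digits remain non-negative when $\A$ is substituted for $t$.

\subsection{Crossing numbers}

The group $H_1(S,\Sigma)$ is generated by the sides, with the relation
\begin{equation}
\label{eq:relation}
\text{left}+\text{bottom}=\text{top}+\text{right}
\end{equation}
for each rectangle. For $\va\in\cA$, let $\gamma_\va$ be the sum of the bottom
sides of the rectangles in the cylinder of $\va$. For $\vb\in\cB$, let
$\gamma_\vb$ be the sum of the left sides in the cylinder of $\vb$. The twist
$\Phi^h$ fixes the horizontal sides, and $\Phi^v$ fixes the vertical sides. If
$e$ joins $\va$ to $\vb$, and $s$ and $s'$ are a vertical and a horizontal side
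of $R_e$, then with our orientations
\begin{equation}
\label{eq:twist}
\Phi^h(s)=s-\gamma_\va,\qquad \Phi^v(s')=s'-\gamma_\vb .
\end{equation}

Let $\delta_\vv$ be the indicator function of $\vv$. Setting
$Z(s')=(\delta_\vb,0)$ and $Z(s)=(0,-\delta_\va)$ defines a homomorphism
$Z=(Z_1,Z_2)$ from $H_1(S,\Sigma)$ to the finitely supported, integer-valued odd
pairs. The component $Z_1$ counts rightward crossings of the core curves of the
vertical cylinders, with sign. The component $Z_2$ counts upward crossings of the
core curves of the horizontal cylinders. Write
$\langle u,u'\rangle=\sum_\vv u(\vv)u'(\vv)$ when $u$ has finite support.
Checking on sides and using \eqref{eq:twist}, we find that for
$c\in H_1(S,\Sigma)$ and $g\in G$,
\begin{equation}
\label{eq:Z}
Z(\Phi^gc)=\rho^g(\A)Z(c),\qquad
\hol(c)=\big(\langle Z_1(c),\w_1\rangle,\langle Z_2(c),\w_1\rangle\big).
\end{equation}

\begin{lemma}[Constant signs]
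\label{lem:signs}
If $\sigma$ is a saddle connection and $N\in\Gamma$, then each component of
$N(\A)Z(\sigma)$ is everywhere non-negative or everywhere non-positive.
\end{lemma}

\begin{proof}
Write $N=D\rho^g$ with $D\in\cD$. Then $N(\A)Z(\sigma)=DZ(\Phi^g\sigma)$. The
straight segment $\Phi^g\sigma$ crosses all vertical core curves in the same
sense, and likewise all horizontal ones.
\end{proof}

\begin{corollary}[Chebyshev positivity]
\label{cor:cheb}
The matrix $U_k(\A)$ is non-negative for every $k$. Hence so is $L(\A)$ for every
digit $L$.
\end{corollary}

\begin{proof}
Let $k\ge0$, and let $\sigma$ be a side crossing the cylinder of $\vv$. One
component of $M_k(\A)Z(\sigma)$ is $\pm U_k(\A)\delta_\vv$, so this function does
not take both signs. Since $\A$ is symmetric,
$\langle U_k(\A)\delta_\vv,\w_1\rangle=U_k(\lambda_1)\w_1(\vv)>0$.
\end{proof}

\subsection{Division by the adjacency operator}

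Write $f\preceq f'$ if $f'-f$ is a survivor. The operators $\A$ and
$\A^2-\mathbf I$ are non-negative and commute with each $P_n^{-1}(\A)$, so they
send survivors to survivors.

\begin{lemma}[Approximate division]
\label{lem:division}
For every survivor $f$ there is a survivor $f'$ with $f\preceq\A f'\preceq8f$.
\end{lemma}

\begin{proof}
Abbreviate $U_j(\A)$ to $U_j$. Write $f^{(n)}=(x_n,y_n)$, and let $\cC$ be the
set of all the functions $x_n$ and $y_n$. For $n\ge1$, the relation
$f^{(n-1)}=L_n(\A)f^{(n)}$ reads
\begin{equation}
\label{eq:step}
x_{n-1}=z_{k+1}+r\A y_{n-1},\qquad y_{n-1}=z_k,\qquad
\text{where }z_j=U_jp+U_{j-1}q .
\end{equation}
Here $(p,q)$ is $(x_n,y_n)$ or $(y_n,x_n)$, and the second case occurs only when
$k\ge1$. Since $\A z_{k+1}=z_{k+2}+z_k\ge z_k$, we have $y_m\le\A x_m$ for every
$m\ge0$.

\smallskip
\emph{Step 1: one Chebyshev factor.}
Call a function $u$ \emph{good} if $s\le u\le2s$, where $s$ is a finite sum of
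functions $U_jz$ with $j\ge1$ and $z\in\cC$. Sums of good functions are good. We
claim that every member of $\cC$ is good.

The function $z_j$ is good for $j\ge2$. So is $\A x_n+y_n$, because
$y_n\le\A x_n$. By \eqref{eq:step}, this shows that every $x_m$ is good. The
function $y_{n-1}$ is one of
\[
z_k\ \ (k\ge2),\qquad \A x_n+y_n,\qquad \A y_n+x_n,\qquad x_n,
\]
and all of these are now known to be good.

\smallskip
\emph{Step 2: two Chebyshev factors.}
Let $u\in\cC$. Apply Step 1 to $u$, and then to each $z\in\cC$ in the resulting
sum. This gives $s\le u\le4s$, where $s$ is a finite sum of functions $U_iU_jz$
with $1\le i\le j$ and $z\ge0$. For such $i$ and $j$,
\begin{equation}
\label{eq:CG}
(U_i-U_{i-2})U_j=U_{j+i}+U_{j-i}.
\end{equation}
To check this polynomial identity, put $t=\omega+\omega^{-1}$. Then
$U_j=(\omega^{j+1}-\omega^{-j-1})/(\omega-\omega^{-1})$ and
$U_i-U_{i-2}=\omega^i+\omega^{-i}$. By \eqref{eq:CG} and Corollary
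\ref{cor:cheb}, we have $0\le U_{i-2}U_j\le U_iU_j$. As
$\A U_{i-1}=U_i+U_{i-2}$, it follows that
\[
U_iU_j\le\A U_{i-1}U_j\le2U_iU_j .
\]
Let $u'\ge0$ be obtained from $s$ by replacing each term $U_iU_jz$ by
$4U_{i-1}U_jz$. Then $u\le4s\le\A u'\le8s\le8u$.

\smallskip
\emph{Step 3: passing to the limit.}
By Step 2, for each $n$ there is a pair $u_n\ge0$ with
$f^{(n)}\le\A u_n\le8f^{(n)}$. Put $f_n=P_n(\A)u_n$. The digits act by
non-negative operators commuting with $\A$, so
\[
f_n^{(m)}\ge0\quad\text{and}\quad f^{(m)}\le\A f_n^{(m)}\le8f^{(m)}
\qquad\text{for }0\le m\le n .
\]
Taking $m=0$ shows that the value of $f_n$ at any vertex is bounded by the value
of $8f$ at a neighbor. So a subsequence of $(f_n)$ converges pointwise to a pair
$f'$. At a given vertex, each displayed inequality involves only finitely many
values of $f_n$. Hence $f'$ satisfies these inequalities for every $m$.
\end{proof}

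\subsection{Extremal survivors}
\label{ss:extremal}

\begin{lemma}
\label{lem:eigen}
Let $f$ be a nonzero survivor, either even or odd. If $\A^2f=\lambda^2f$ with
$\lambda>0$, then $f$ is elementary with eigenvalue $\lambda$.
\end{lemma}

\begin{proof}
The survivor $F=f+\lambda^{-1}\A f$ satisfies $\A F=\lambda F$, so $\lambda\ge2$.
For each vertex $\vv$ and each $n$, the vector
$P_n(\lambda)^{-1}F(\vv)=F^{(n)}(\vv)$ in $\R^2$ is non-negative. By Proposition
\ref{prop:digits}(1), $F=\theta(\lambda)\w$ for a nonzero function $\w\ge0$, and
then $\A\w=\lambda\w$. Since $f$ and $\A f$ have opposite parities, $f$ is the
even or the odd part of $F$.
\end{proof}

\begin{proposition}
\label{prop:extremal}
Every extremal survivor is elementary.
\end{proposition}

\begin{proof}
An extremal survivor $f$ is even or odd, because both of its parts are survivors.
Applying Lemma \ref{lem:division} twice gives a survivor $f''$ with
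\[
f\preceq\A^2f''\preceq64f .
\]
Also $f''\preceq\A^2f''$. By extremality, both $f''$ and $\A^2f''$ are multiples
of $f$. The second is nonzero, and hence so is the first. Thus $\A^2f$ is a
positive multiple of $f$, and Lemma \ref{lem:eigen} applies.
\end{proof}

We now use Choquet's theorem \cite[\S3]{Phe01}: \emph{each point of a metrizable
compact convex subset $K$ of a locally convex space is the barycenter of a Borel
probability measure carried by the extreme points of $K$.}

\begin{corollary}[Integral representation]
\label{cor:choquet}
Every survivor can be written pointwise as $f=\int e\,d\nu(e)$, where $\nu$ is a
finite measure carried by the elementary survivors.
\end{corollary}

\begin{proof}
Choose weights $\kappa(\vv)>0$ so that $\ell(e)=\sum_\vv\kappa(\vv)|e|(\vv)$
satisfies $\ell(f)\le1$. The set $K$ of survivors with $\ell\le1$ is convex, and
it is compact and metrizable in the topology of pointwise convergence. A nonzero
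extreme point $e$ of $K$ has $\ell(e)=1$. If $e=e'+e''$ with $e'$ and $e''$
nonzero survivors, then $e$ is a convex combination of $e'/\ell(e')$ and
$e''/\ell(e'')$, and so equals both. Thus $e$ is an extremal survivor. Apply
Choquet's theorem and Proposition \ref{prop:extremal}, and discard any mass at
zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cone}]
We begin with (2). Let $e$ be elementary. By \eqref{eq:elementary}, the number
$|e^{(n)}|(\vv)$ is $\xi_n\w(\vv)$ or $\eta_n\w(\vv)$. By Proposition
\ref{prop:digits}(1) it is positive, is at most $|e|(\vv)$, and tends to zero.
The claim for a general survivor follows from Corollary \ref{cor:choquet} and
dominated convergence. If $f$ is integer-valued then so is every $f^{(n)}$, which
gives the last assertion.

Now consider (1). Survivors whose sum is even are themselves even, so it does not
matter whether extremality is tested among even survivors or among all survivors.
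An extremal even survivor is $f_\w$ for some $\w$, by Proposition
\ref{prop:extremal}. The eigenfunction $\w$ is extremal because $\w\mapsto f_\w$
is linear and injective for a fixed eigenvalue.

Conversely, let $\w$ be extremal with eigenvalue $\lambda$, and suppose that
$f_\w=f'+f''$ with $f'$ and $f''$ nonzero survivors. The operator
$B=(\A^2-\lambda^2\mathbf I)^2$ multiplies an elementary survivor with eigenvalue
$\lambda'$ by $(\lambda'^2-\lambda^2)^2$. By Corollary \ref{cor:choquet}, $Bf'$
and $Bf''$ are non-negative. Their sum is zero, so both vanish. The measures
representing $f'$ and $f''$ are therefore carried by survivors with eigenvalue
$\lambda$. By Lemma \ref{lem:eigen}, $f'=f_{\w'}$ and $f''=f_{\w''}$ for
eigenfunctions $\w'$ and $\w''$ with eigenvalue $\lambda$. Then $\w=\w'+\w''$, so
$\w'$ is a multiple of $\w$ and $f'$ is a multiple of $f_\w$.
\end{proof}

\section{Saddle connections and invariant measures}
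\label{sect:geometry}

In this section we prove Theorem \ref{thm:measures}.

\subsection{Positive cohomology classes}

For pairs $Y=(Y_1,Y_2)$ and $f=(x,y)$, with $Y$ finitely supported, put
$Y\wedge f=\langle Y_1,y\rangle-\langle Y_2,x\rangle$. Since $\A$ is symmetric,
\begin{equation}
\label{eq:wedge}
N(\A)Y\wedge N(\A)f=(\det N)\,Y\wedge f\qquad\text{for }N\in\Gamma .
\end{equation}
An even pair $f$ defines a homomorphism $m_f:H_1(S,\Sigma)\to\R$ by
$m_f(c)=Z(c)\wedge f$. It takes the value $x(\va)$ on the vertical sides crossing
the cylinder of $\va$, and the value $y(\vb)$ on the horizontal sides crossing
the cylinder of $\vb$.

\begin{proposition}[Signs on saddle connections]
\label{prop:saddle}
No saddle connection $\sigma$ is parallel to $\theta$. If
$\hol(\sigma)\wedge\theta>0$, then $m_f(\sigma)>0$ for every nonzero even
survivor $f$.
\end{proposition}

\begin{proof}
Let $Y=Z(\sigma)$, which is nonzero by \eqref{eq:Z}. If $Y^{(n)}\ge0$ for
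infinitely many $n$, then $Y^{(n)}\ge0$ for all $n$ by Corollary \ref{cor:cheb}.
This would make $Y$ a nonzero integer-valued survivor, contrary to Theorem
\ref{thm:cone}(2). The same applies to $-Y$. So by Lemma \ref{lem:signs}, there
is an $n$ for which one component of $Y^{(n)}$ is non-negative and the other is
non-positive.

Let $f$ be a nonzero even survivor. The pairs $Y^{(n)}$ and $f^{(n)}$ have
opposite parities, so \eqref{eq:wedge} gives
\[
m_f(\sigma)=(\det P_n)\,Y^{(n)}\wedge f^{(n)}
=\varepsilon\sum_{\vv}|Y^{(n)}|(\vv)\,|f^{(n)}|(\vv),
\]
with a sign $\varepsilon$ which does not depend on $f$. The sum is positive by
Theorem \ref{thm:cone}(2). For $f=f_{\w_1}$ the left side is
$\hol(\sigma)\wedge\theta$, by \eqref{eq:Z}. Both claims follow.
\end{proof}

Call a homomorphism $m:H_1(S,\Sigma)\to\R$ \emph{positive for $\theta$} if
$m(\sigma)\ge0$ for all saddle connections with $\hol(\sigma)\wedge\theta>0$.

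\begin{proposition}[Positive classes]
\label{prop:positive}
If $m$ is positive for $\theta$, then $m=m_f$ for an even survivor $f$.
\end{proposition}

\begin{proof}
Write $P_n^{-1}=D_n\rho^{g_n}$ with $D_n\in\cD$ and $g_n\in G$. The class
$m_n=m\circ(\Phi^{g_n})^{-1}$ is positive for the vector
$(\alpha_n,\beta_n)=\rho^{g_n}(\lambda_1)\theta$. Both entries of
$D_n(\alpha_n,\beta_n)$ are positive by Proposition \ref{prop:digits}(1).
Allowing zero to have either sign, we obtain two facts.
\begin{enumerate}
\item[(i)] The class $m_n$ has the sign of $\alpha_n$ on all vertical sides and
the sign of $\beta_n$ on all horizontal sides.
\item[(ii)] If the components of a pair have the signs of $\alpha_n$ and
$\beta_n$, then its image under $D_n$ is non-negative.
\end{enumerate}

Let $C(m)$ be the odd pair whose first component is $\vb\mapsto m(\gamma_\vb)$
and whose second is $\va\mapsto m(\gamma_\va)$. By \eqref{eq:twist}, the inverse
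of $\Phi^h$ fixes $\gamma_\va$ and sends $\gamma_\vb$ to
$\gamma_\vb+\sum_{\va\sim\vb}\gamma_\va$. The symmetric statement holds for
$\Phi^v$. Hence $C(m_n)=\rho^{g_n}(\A)C(m)$. By (i) and (ii),
$C(m)^{(n)}=D_nC(m_n)\ge0$, so $C(m)$ is a survivor. Theorem \ref{thm:cone}(2)
now gives $m_n(\gamma_\va)\to0$ for each $\va\in\cA$. Every horizontal side $s$
is a summand of some $\gamma_\va$, so $m_n(s)\to0$ by (i).

For any rectangle, the class
$d=\text{top}-\text{bottom}=\text{left}-\text{right}$ is fixed by both twists.
Thus $m(d)=m_n(d)\to0$, and $m$ agrees on opposite sides of every rectangle. This
says that $m=m_f$ for an even pair $f$. By \eqref{eq:Z} and \eqref{eq:wedge}, the
class $m_n$ comes in the same way from the pair $\rho^{g_n}(\A)f$. Applying (i)
and (ii) again gives $f^{(n)}\ge0$.
\end{proof}

\subsection{Transverse measures}

\begin{proof}[Proof of Theorem \ref{thm:measures}]
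\emph{Step 1: from a measure to a survivor.}
Let $\mu$ be a transverse measure. For a point $z$ of a rectangle $R$, let $p$ be
the point where its chord meets the entrance. Let $F_R(z)$ be the mass of the
part of the split entrance before $p$, including $p^-$ if $p$ is singular. Assign
the number $F_R(z')-F_R(z)$ to the segment from $z$ to $z'$ in $R$. Since $\mu$
is invariant, $F_R$ can equally be computed on the exit. So a segment contained
in a side receives the same number from both adjacent rectangles. Closed polygons
in a rectangle receive zero. Summing along polygonal paths therefore defines a
homomorphism $m_\mu$ on $H_1(S,\Sigma)$, whose value on each side is its mass.

Segments parallel to $\theta$ receive zero, and segments with
$(z'-z)\wedge\theta>0$ receive non-negative numbers. So $m_\mu$ is positive for
$\theta$. By Proposition \ref{prop:positive}, $m_\mu=m_f$ for an even survivor
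$f$. This gives the linear map in the statement.

\smallskip
\emph{Step 2: there are no atoms, and singular points are dense.}
We claim that
\begin{equation}
\label{eq:orbit}
\text{no $T$-orbit meets every side in a finite set.}
\end{equation}
Otherwise, counting measure on the orbit would be a transverse measure, and Step
1 would produce a nonzero integer-valued survivor. The orbit of an atom of a
transverse measure would violate \eqref{eq:orbit}, so there are no atoms.

Suppose that some side contains an open interval without singular points, and let
$I$ be a maximal one. Each $T^nI$, for $n\in\Z$, is again a maximal such
interval, with the same Lebesgue transverse measure. Any two of these intervals
are equal or disjoint, so each side contains only finitely many of them. The
orbit of the midpoint of $I$ consists of their midpoints, which contradicts
\eqref{eq:orbit}.

\smallskip
\emph{Step 3: injectivity.}
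A \emph{basic interval} is a set $I=[p^+,q^-]\subset\hat X$, where $p<q$ are
singular points of one side. Basic intervals are compact and open. Together with
the empty set they form a semiring, and by Step 2 they form a countable basis for
the topology of $\hat X$.

For a singular point $p$, let $\tau_p$ be the piece of trajectory from $p$ to
$\Sigma$, taken to be a point if $p\in\Sigma$. It is unique, because no saddle
connection is parallel to $\theta$. Let $[I]\in H_1(S,\Sigma)$ be the class of
the path which follows $\tau_p$ in reverse, then $[p,q]$, then $\tau_q$. By Step
1,
\[
\mu(I)=m_\mu([I])=m_f([I]).
\]
So $f$ determines $\mu$.

\smallskip
\emph{Step 4: surjectivity and full support.}
Let $f$ be a nonzero even survivor, and define $\mu(I)=m_f([I])$ on basic
intervals. This function is additive under subdivision, because $[I]$ is. We
claim that $\mu(I)>0$.

Choose $N\ge1$ so that $\tau_p$ and $\tau_q$ each consist of at most $N$ chords.
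Only finitely many points of $[p,q]$ reach $\Sigma$ within $N$ chords. After
subdividing at these points, we may assume that none lies strictly between $p$
and $q$. Flow $(p,q)$ through $N$ rectangles forward and $N$ rectangles backward.
It sweeps out an immersed trapezoid which meets $\Sigma$ only along its two edges
parallel to $\theta$. These edges contain $\tau_p$ and $\tau_q$. The segment in
the trapezoid from the end of $\tau_p$ to the end of $\tau_q$ is therefore a
saddle connection $\sigma$ in the class $[I]$, and $\hol(\sigma)\wedge\theta>0$.
Proposition \ref{prop:saddle} proves the claim.

Since basic intervals are compact and open, finite additivity implies countable
additivity. By Carath\'eodory's theorem, $\mu$ extends uniquely to a Borel
measure on $\hat X$. After at most one subdivision, a basic interval $I$ is
carried across a rectangle onto a basic interval $TI$. The region swept out shows
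that $[TI]=[I]$, so $\mu$ is invariant. It gives each side $s$ the mass $m_f(s)$,
so it is a transverse measure with survivor $f$. It has full support because it
is positive on every basic interval.
\end{proof}

\begin{remark}[Conservativity]
The conservativity proved in \cite[\S9]{Hoo15} also follows from
\eqref{eq:orbit}. Let $\mu$ be a transverse measure, and let $W$ be a Borel set
whose images $T^nW$ are disjoint. For every side $s$,
\[
\int_W\#\{n\in\Z:T^np\in s\}\,d\mu(p)\le\mu(s)<\infty .
\]
So the orbit of almost every point of $W$ meets every side in a finite set, and
hence $\mu(W)=0$.
\end{remark}

\section*{List of notations}

\begin{center}
\begin{tabular}{@{}lll@{}}
\toprule
Notation & Meaning & Section\\
\midrule
$\Sigma$, $\rho^g$, $\Phi^g$ & corners; matrices and affine maps given by $G$ &
\ref{sect:background}\\
$\hat X$, $T$ & the split sides and the return map & \ref{ss:flow}\\
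$\cD$, $\Gamma$ & signed permutation matrices; the group $\cD\rho^G$ &
\ref{ss:digits}\\
$U_k$, $M_k$ & Chebyshev polynomials and their matrices & \ref{ss:digits}\\
$L_n$, $P_n$, $\theta(\lambda)$ & digits, their products, and their direction &
\ref{ss:digits}\\
$f^{(n)}$, $f_\w$ & $P_n^{-1}(\A)f$; the even survivor of an eigenfunction &
\ref{ss:survivors}\\
$\gamma_\vv$, $Z$ & cylinder classes and crossing numbers &
\ref{sect:survivors}\\
$m_f$ & the cohomology class of an even pair & \ref{sect:geometry}\\
\bottomrule
\end{tabular}
\end{center}

\end{document}
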